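\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{\omega_1}
\newcommand{\oot}{\omega_2}
\newcommand{\ko}{\ensuremath{{<}\omega}}
\newcommand{\setm}{\setminus}
\newcommand{\gcal}{\mathcal G}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{Smooth graphs without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soukup proved that if $2^{\oo}=\oot$, then some c.c.c.\ poset of size
$\oot$ adds a graph on $\oo$, neither complete nor empty, which is
isomorphic to a cofinite part of each of its uncountable induced
subgraphs. We give a short proof of this theorem. The iterated forcing
is replaced by one explicitly defined poset of finite structures, and a
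single amalgamation lemma gives both the chain condition and the
isomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Call a graph \emph{trivial} if it is complete or empty. By a theorem of
Kierstead and Nyikos \cite{KN}, which settled a problem of Jamison, only
a trivial graph on $\oo$ can be isomorphic to all of its uncountable
induced subgraphs. One may then ask what happens if a few vertices can be
discarded from the subgraph. If countably many are allowed, a non-trivial
example exists under $\diamondsuit^+$, by the work of Hajnal, Nagy and
Soukup \cite{HNS}; see \cite{SS} for related results. The finite case was
studied by Soukup \cite{So}.

\begin{definition}[\cite{So}]
Let $G$ be a graph on $\oo$. We say that $G$ is \emph{\ko-smooth} if
every uncountable $W\subset\oo$ has a finite subset $Y$ such that
$G\cong G[W\setm Y]$.
\end{definition}

Soukup showed that such a graph must be trivial if $\mathfrak s>\oo$, if
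$2^\omega<2^{\oo}$, or after adding $\oot$ Cohen reals. His main theorem
\cite[Theorem 3.1]{So} is that a non-trivial \ko-smooth graph can be
forced. We reprove it below as Theorem \ref{tm:main}, with the same
hypothesis and conclusion.

The proof in \cite{So}, the only earlier one known to us, adds $G$ by
Cohen forcing and then adds the isomorphisms one at a time in a finite
support iteration. Two induction hypotheses on $G$ are needed to define
the iterands and to prove their chain condition, and most of the work
goes into preserving these hypotheses. Our argument is simpler in three
respects.
\begin{enumerate}
\item There is no iteration. All candidates for names of subsets of $\oo$
are listed before the poset is defined, and the poset is c.c.c.\ whether
or not a given candidate is of any use. So there are no intermediate
models, induction hypotheses or preservation lemmas.
\item The requirement in \cite{So} that conditions be loop-free is
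replaced by a requirement on pairs of arrows, (P3) below. The absence of
cycles then follows by looking at the highest arrow on a cycle.
\item The three $\Delta$-system arguments of \cite{So} become one. In it
we first copy all adjacencies from a twin condition, which is
automatically consistent, and then correct the few that matter.
\end{enumerate}

Several ideas are taken from \cite{So}: finite partial isomorphisms
controlled by an almost decreasing sequence of clubs, the exclusion of
cycles, the propagation of edges along orbits of pairs, and the choice of
$Y$ as a finite neighbourhood of the root of a $\Delta$-system.
Controlling finite partial isomorphisms by a club goes back to Baumgartner
\cite{B} and to Abraham, Rubin and Shelah \cite{ARS}. Copying adjacencies
from a twin is a familiar way to amalgamate; see for instance \cite{Ko},
and \cite{So2}, where it is also followed by a correction, for a
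different problem. No result of these papers is used in the proof. We need
only the $\Delta$-system lemma, diagonal intersections and the basics of
forcing, as in \cite{J}.

For a graph $G$ we write $E(G)$ for its set of edges, $G(x)$ for the set
of neighbours of $x$, and $G[W]$ for the subgraph induced on $W$. A
\emph{partial isomorphism} of $G$ is an isomorphism between two induced
subgraphs of $G$. For $K\subset\oo$ let
$K'=\{\gamma<\oo:\sup(K\cap\gamma)=\gamma>0\}$; this is a club if $K$ is
uncountable. In a poset, $q\le p$ means that $q$ is stronger than $p$.

\section{One-step construction of a non-trivial \ko-smooth graph}

\begin{theorem}[Soukup]\label{tm:main}
Assume $2^{\oo}=\oot$. Then some c.c.c.\ poset $P$ of size $\oot$ forces
that there is a non-trivial \ko-smooth graph on $\oo$.
\end{theorem}

\begin{proof}
We add a graph $G$ together with partial isomorphisms $f_\alpha$ of $G$,
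for $\alpha<\oot$. A condition is a finite piece of this structure.

An \emph{arrow} is a triple $\tup{\alpha,x,y}\in\oot\times\oo\times\oo$;
it stands for ``$f_\alpha(x)=y$''. Its \emph{label} is $\alpha$ and its
\emph{ends} are $x$ and $y$. We call it an \emph{$\alpha$-arrow}, and also
a \emph{$J$-arrow} if $\alpha\in J$. An arrow \emph{crosses} an ordinal
$\gamma$ if one of its ends is $<\gamma$ and the other is $\ge\gamma$.

A \emph{precondition} is a pair $p=\tup{G_p,F_p}$, where $G_p$ is a graph
on a finite set $V_p\subset\oo$ and $F_p$ is a finite set of arrows with
ends in $V_p$. Write
\[
f^p_\alpha=\{\tup{x,y}:\tup{\alpha,x,y}\in F_p\}.
\]
Put $q\le p$ iff $G_p$ is an induced subgraph of $G_q$ and
$F_p\subset F_q$.

A \emph{code} is a set $A$ of at most $\oo$ pairs $\tup{y,s}$, where $s$
is a precondition and $y\in V_s$. For a precondition $p$ let
\[
A[p]=\{y:\tup{y,s}\in A\text{ for some }s\ge p\}.
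\]
Thus $A[p]\subset V_p$, and $A[p]\subset A[q]$ whenever $q\le p$.

There are $\oot$ preconditions and $\oot^{\oo}=\oot$ codes. So we can fix
a list $\tup{\tup{A_\alpha,K_\alpha}:\alpha<\oot}$ in which every pair
consisting of a code and an uncountable subset of $\oo$ occurs $\oot$
times. Using diagonal intersections, choose clubs $C_\alpha\subset\oo$ by
recursion on $\alpha<\oot$ so that
\begin{equation}\label{eq:clubs}
C_\alpha\subset K_\alpha'\qquad\text{and}\qquad
C_\alpha\setm C_\beta'\text{ is countable for all }\beta<\alpha.
\end{equation}

Let $P$ consist of the preconditions $p$ such that, for every
$\alpha<\oot$,
\begin{itemize}
\item[(P1)] $f^p_\alpha$ is a partial isomorphism of $G_p$ and
$\ran f^p_\alpha\subset A_\alpha[p]$;
\item[(P2)] each $\alpha$-arrow of $p$ crosses at least one, but only
finitely many, elements of $C_\alpha$; the largest of these is called the
\emph{height} of the arrow;
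\item[(P3)] distinct $\alpha$-arrows of $p$ have distinct heights.
\end{itemize}
The elements of $P$ are called \emph{conditions}.

We have $|P|=\oot$. Indeed, let $s$ be the precondition with $V_s=\{0\}$
and no arrows. For each of the $\oot$ many $\alpha$ with
$\tup{0,s}\in A_\alpha$, the empty graph on $\{0,\min C_\alpha\}$ with the
single arrow $\tup{\alpha,\min C_\alpha,0}$ is a condition.

Given a generic filter $\gcal\subset P$, put
\[
G=\bigcup_{p\in\gcal}G_p\qquad\text{and}\qquad
f_\alpha=\bigcup_{p\in\gcal}f^p_\alpha .
\]
Any condition can be extended by any new vertex, joined to any set of old
vertices. Hence $G$ is a graph on $\oo$ which has both edges and
non-edges. By (P1), each $f_\alpha$ is a partial isomorphism of $G$.

Everything else follows from the next lemma. We first apply it, and then
prove it from the definition of $P$.

\begin{lemma}\label{lm:amalg}
Let $I\subset\oo$ be uncountable, and for each $x\in I$ let $p_x$ be a
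condition with $x\in V_{p_x}$. Then there are an uncountable
$K\subset I$, an element $z\in K$, a condition $r^*\le p_z$ and a set
$Y\subset V_{r^*}$ with the following property. If $r\le r^*$ is a
condition and $S\subset V_r\setm Y$, then for all but finitely many
$x\in K\setm V_r$ there is a condition $q\le r,p_x$ such that
\[
F_q=F_r\cup F_{p_x}\qquad\text{and}\qquad G_q(x)\cap(V_r\setm Y)=S.
\]
\end{lemma}

\begin{lemma}\label{lm:ccc}
$P$ is c.c.c.
\end{lemma}

\begin{proof}
Let $p_x\in P$ for $x<\oo$. Extending the conditions, we may assume that
$x\in V_{p_x}$. Lemma \ref{lm:amalg}, with $r=r^*$ and $S=\emptyset$, gives
an $x\ne z$ such that $p_x$ is compatible with $r^*$, and so with $p_z$.
\end{proof}

\begin{lemma}\label{lm:iso}
Suppose that $p\in P$ forces $\dot W$ to be an uncountable subset of
$\oo$. Then there are a condition $r^*\le p$, a finite $Y\subset\oo$ and
an $\alpha<\oot$ such that
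\[
r^*\Vdash\text{``$f_\alpha$ is an isomorphism from $G$ onto
$G[\dot W\setm Y]$''.}
\]
\end{lemma}

\begin{proof}
For $y<\oo$ let $M_y$ be a maximal antichain in
\[
\{s\in P: s\le p,\ y\in V_s,\ s\Vdash y\in\dot W\}.
\]
The set $I=\{y:M_y\ne\emptyset\}$ is uncountable, because
$p\Vdash\dot W\subset I$. Pick $p_x\in M_x$ for $x\in I$, and let $K$,
$r^*$ and $Y$ be given by Lemma \ref{lm:amalg}. Then $r^*\le p$. By Lemma
\ref{lm:ccc} each $M_y$ is countable, so
\[
A=\{\tup{y,s}:y\in\oo\setm Y,\ s\in M_y\}
\]
is a code. The conditions $p_x$ use at most $\oo$ labels altogether. Hence
we can choose an $\alpha$ which is not a label in any $p_x$ and satisfies
$\tup{A_\alpha,K_\alpha}=\tup{A,K}$.

By the choice of $A$, the condition $p$ forces that
$\dot W\setm Y=\bigcup_{r\in\gcal}A[r]$. By (P1) it also forces
$\ran f_\alpha\subset\dot W\setm Y$. By genericity, it remains to show the
following for every condition $r\le r^*$ and every $v\in V_r$.
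\begin{enumerate}
\item[(i)] Some condition $t\le r$ has $v\in\dom f^t_\alpha$.
\item[(ii)] If $v\in A[r]$, then some condition $t\le r$ has
$v\in\ran f^t_\alpha$.
\end{enumerate}

Write $f=f^r_\alpha$. Among the first $\omega$ elements of $C_\alpha$ above
$v$ choose one, $\gamma$, which is not the height of an arrow of $r$. Let
$\gamma^+$ be the next element of $C_\alpha$. If $w\in[\gamma,\gamma^+)$,
then an $\alpha$-arrow between $v$ and $w$, in either direction, satisfies
(P2) and has height $\gamma$. So when we add such an arrow to the
$\alpha$-arrows of $r$, only (P1) has to be checked. Note also that
$K\cap[\gamma,\gamma^+)$ is infinite, because $\gamma^+\in K'$ by
\eqref{eq:clubs}.

For (i), assume $v\notin\dom f$. We have
$\ran f\subset A[r]\subset V_r\setm Y$, so Lemma \ref{lm:amalg} applies to
\[
S=\{f(u):u\in\dom f\cap G_r(v)\}.
\]
It gives a $w\in K\cap[\gamma,\gamma^+)$ outside $V_r$ and a condition
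$q\le r,p_w$ with $F_q=F_r\cup F_{p_w}$ and $G_q(w)\cap\ran f=S$. As $p_w$
has no $\alpha$-arrows, $f^q_\alpha=f$. By the choice of $S$, the map
$f\cup\{\tup{v,w}\}$ is a partial isomorphism of $G_q$. Moreover
$w\in A[q]$, since $w\notin Y$ and $q\le p_w\in M_w$. Thus we obtain $t$ by
adding the arrow $\tup{\alpha,v,w}$ to $q$.

For (ii), assume $v\in A[r]\setm\ran f$ and take
$w\in[\gamma,\gamma^+)\setm V_r$. We obtain $t$ by adding to $r$ the vertex
$w$, joined exactly to those $u\in\dom f$ for which $f(u)\in G_r(v)$, and
the arrow $\tup{\alpha,w,v}$.
\end{proof}

By Lemma \ref{lm:iso} and genericity, $G$ is \ko-smooth. So only Lemma
\ref{lm:amalg} is left to prove. We regard a set of arrows as an undirected
multigraph; in particular, two arrows with the same ends form a cycle. By
(P2) the two ends of an arrow of a condition are distinct.

\begin{lemma}\label{lm:forest}
For each finite $J\subset\oot$ there are arbitrarily large $\delta<\oo$
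such that, in every condition, no $J$-arrow crosses $\delta$, and the
$J$-arrows with both ends $\ge\delta$ form a forest.
\end{lemma}

\begin{proof}
By \eqref{eq:clubs} there are arbitrarily large
$\delta\in\bigcap_{\beta\in J}C'_\beta$ such that
$C_\alpha\setm\delta\subset C'_\beta$ whenever $\beta<\alpha$ are in $J$.
Fix such a $\delta$ and a condition. By (P2), a $\beta$-arrow crosses no
element of $C'_\beta$. In particular, no $J$-arrow crosses $\delta$.

Suppose that some $J$-arrows with ends $\ge\delta$ form a cycle. Let
$\alpha$ be the largest label on it, let $e$ be its $\alpha$-arrow of
greatest height, and let $\gamma\in C_\alpha\setm\delta$ be that height. A
cycle which crosses $\gamma$ must cross back, so a second arrow $e'$ of the
cycle crosses $\gamma$. The label of $e'$ cannot be some $\beta<\alpha$,
because then $\gamma\in C'_\beta$. Hence $e'$ is an $\alpha$-arrow of
height at least $\gamma$, and so of height exactly $\gamma$. This
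contradicts (P3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:amalg}]
Let $L_x$ be the set of labels used in $p_x$. Choose an uncountable
$K\subset I$ on which the sets $V_{p_x}$ form a $\Delta$-system with root
$Z$ and the sets $L_x$ form a $\Delta$-system with root $J$. Take $\delta$
above $Z$ as in Lemma \ref{lm:forest}, and put $N_x=V_{p_x}\setm Z$.
Shrinking $K$, we may assume the following for all $x<x'$ in $K$.
\begin{itemize}
\item $x\in N_x$, and $\delta\le\min N_x\le\max N_x<\min N_{x'}$.
\item $|N_x|=|N_{x'}|=n$, where $n$ is fixed.
\item $p_x$ and $p_{x'}$ are \emph{twins}: the increasing bijection
$V_{p_x}\to V_{p_{x'}}$, which fixes $Z$ pointwise, is an isomorphism of
the graphs and carries $f^{p_x}_\alpha$ onto $f^{p_{x'}}_\alpha$ for each
$\alpha\in J$.
\end{itemize}
By the choice of $\delta$, each $J$-arrow of $p_x$ lies within $Z$ or
within $N_x$, and those within $N_x$ form a forest.

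Fix $z\in K$. For a condition $r\le p_z$ let $Y_r$ be the set of vertices
which can be reached from $Z$ in at most $n$ steps along $J$-arrows of
$r$, in either direction. Each vertex is an end of at most $2|J|$ such
arrows, so $|Y_r|\le|Z|(2|J|+1)^n$. Choose $r^*\le p_z$ with $|Y_{r^*}|$
maximal and put $Y=Y_{r^*}$. Since $Y_r$ can only grow when $r$ is
extended, $Y_r=Y$ for every condition $r\le r^*$.

Now let $r\le r^*$ and $S\subset V_r\setm Y$ be given. For all but
finitely many $x\in K$,
\begin{itemize}
\item no element of $L_x\setm J$ is a label in $r$, and
\item the interval $[\min N_x,\max N_x]$ contains no vertex of $r$ and no
height of an arrow of $r$.
\end{itemize}
Fix such an $x$, and write $p=p_x$ and $N=N_x$. Let $V_q=V_r\cup N$ and
$F_q=F_r\cup F_p$, and let $G_q$ agree with $G_r$ on $V_r$ and with $G_p$
on $N$. The remaining edges will be given by a function
$c:N\times V_r\to2$, where $c(a,v)=1$ means that $a$ and $v$ are adjacent.

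Let $H$ be the undirected graph on $N\times V_r$ in which $\tup{a,v}$ is
joined to $\tup{f^p_\alpha(a),f^r_\alpha(v)}$ whenever $\alpha\in J$ and
both values are defined. It suffices to find $c$ such that
\begin{enumerate}
\item[(a)] $c$ agrees with $G_p$ on $N\times Z$;
\item[(b)] $c$ is constant on each component of $H$;
\item[(c)] for $v\in V_r\setm Y$ we have $c(x,v)=1$ iff $v\in S$.
\end{enumerate}
Indeed, $G_r$ and $G_p$ agree on $Z$, since $r\le p_z$. So (a) gives
$q\le r,p$, and hence $\ran f^q_\alpha\subset A_\alpha[q]$ for all
$\alpha$. If $\alpha\notin J$, then all $\alpha$-arrows of $q$ come from
just one of $r$ and $p$, so (P1)--(P3) are inherited. If $\alpha\in J$,
then the $\alpha$-arrows of $p$ within $Z$ belong to $p_z$, and so to $r$.
The others lie within $N$, so their heights lie in $[\min N,\max N]$. This
gives (P2) and (P3). It also shows that $f^q_\alpha$ is the union of a
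partial isomorphism of $G_r$ and one of $G_p[N]$, and by (b) this union is
a partial isomorphism of $G_q$. Thus $q\in P$, and (c) is the required
statement about $G_q(x)$.

To find $c$, we first let each vertex of $N$ copy its twin. Let
$\pi:N\to N_z$ be the increasing bijection, and put
\[
c_0(a,v)=1\quad\text{iff}\quad \pi(a)\in G_r(v).
\]
As $p$ and $p_z$ are twins and $r\le p_z$, the function $c_0$ satisfies
(a). For the same reason $\pi(f^p_\alpha(a))=f^r_\alpha(\pi(a))$ whenever
$\alpha\in J$ and $a\in N\cap\dom f^p_\alpha$. Since $f^r_\alpha$ is a
partial isomorphism of $G_r$, it follows that $c_0$ satisfies (b). The next
claim lets us correct $c_0$ so as to get (c).

\begin{claim}
If $v\in V_r\setm Y$, then the component of $\tup{x,v}$ in $H$ is disjoint
from $N\times Z$ and contains no $\tup{x,v'}$ with $v'\ne v$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\tup{a_0,v_0},\dots,\tup{a_k,v_k}$ be a path in $H$, without repeated
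vertices, which starts at $\tup{x,v}$. Then $a_0,\dots,a_k$ is a walk in
the forest of $J$-arrows of $p$ within $N$. If $a_{i-1}=a_{i+1}$, then
these two steps use the same arrow in opposite directions. As the maps
$f^r_\alpha$ are injective, also $v_{i-1}=v_{i+1}$, which is impossible. So
the walk never turns back, and in a forest this means that
$a_0,\dots,a_k$ are distinct. Hence $a_k\ne x$ unless $k=0$, and $k<n$.
Finally, $v_0,\dots,v_k$ is a walk along $J$-arrows of $r$, so $v_k\in Z$
would give $v\in Y_r=Y$.
\end{proof}

For each $v\in V_r\setm Y$ define $c$ on the component of $\tup{x,v}$ to
be $1$ if $v\in S$ and $0$ otherwise. On all other components let
$c=c_0$. By the claim, $c$ is well defined and agrees with $c_0$ on
$N\times Z$. So $c$ satisfies (a), (b) and (c), which proves Lemma
\ref{lm:amalg}.
\end{proof}

This finishes the proof of Theorem \ref{tm:main}.
\end{proof}

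\end{document}
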